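# A short proof of the small-time limit theorem for the number of blocks in beta coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(t)$ be the number of blocks at time $t$ of a $\Lambda$-coalescent, where $\Lambda$ has a density asymptotic to $Ax^{1-\alpha}$ at zero and $1<\alpha<2$. Berestycki, Berestycki and Schweinsberg showed that $t^{1/(\alpha-1)}N(t)$ converges almost surely to an explicit constant as $t\downarrow0$. We give a short proof of this theorem, which uses two moments of the binomial distribution and one application of optional stopping to a Markov chain with finitely many states. A few more lines give the theorem of Berestycki, Berestycki and Limic on the speed at which a general $\Lambda$-coalescent comes down from infinity, with an explicit error bound.

## 1. Introduction

A coalescent process describes a collection of objects that gather into larger and larger clusters. In population genetics the objects are ancestral lineages, and the number of clusters at time $t$ is the number of ancestors that a sample had $t$ units of time ago.

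We consider the coalescents with multiple collisions of Pitman [9] and Sagitov [10]. Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent $(\Pi(t),t\ge0)$ takes its values in the partitions of $\mathbb N$ and starts from the partition into singletons. Its restriction to $\{1,\dots,n\}$ is a Markov chain in which, when $b$ blocks are present, any given $k\ge2$ of them merge at rate

$$
\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\,\Lambda(dx). \tag{1}
$$

We write $N_n(t)$ for the number of blocks of this restriction and $N(t)$ for the number of blocks of $\Pi(t)$. Thus $N_n(t)\uparrow N(t)\le\infty$ for every $t$. Throughout, $m=\Lambda([0,1])$.

Schweinsberg [11] found the criterion for $N(t)$ to be finite at all positive times. When it holds, one can ask how fast $N(t)$ grows as $t\downarrow0$. Berestycki, Berestycki and Schweinsberg [3] answered this question for the Beta$(2-\alpha,\alpha)$-coalescents and their perturbations. Bertoin and Le Gall [4] independently proved convergence in probability under a regular variation hypothesis, and Berestycki, Berestycki and Limic [2] later treated general $\Lambda$. The purpose of this paper is to obtain the almost sure results directly from the rates (1).

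### 1.1. Number of blocks

The following is Theorem 1.1 of [3].

**Theorem 1.1.** *Let $1<\alpha<2$ and $A>0$. Suppose that the finite measure $\Lambda$ has a density $f$ such that $f(x)/x^{1-\alpha}\to A$ as $x\downarrow0$. Then*

$$
\lim_{t\downarrow0}t^{1/(\alpha-1)}N(t)=\left(\frac{\alpha}{A\Gamma(2-\alpha)}\right)^{1/(\alpha-1)}\quad\text{a.s.} \tag{2}
$$

For the Beta$(2-\alpha,\alpha)$ distribution we have $A=1/[\Gamma(\alpha)\Gamma(2-\alpha)]$, so the limit is $(\alpha\Gamma(\alpha))^{1/(\alpha-1)}$.

The proof in [3] represents the beta coalescent through a continuous-state branching process, controls a random time change, and reaches other measures by two couplings. The proof in [2] is a martingale argument for $\log N(t)$. It first restricts $\Lambda$ to $[0,1/4]$ and estimates logarithms of binomial random variables. It then compares $\log N(t)$ with a randomly shifted solution of a differential equation, by means of a deterministic lemma, and finally removes the restriction on $\Lambda$. Bansaye [1] recovered the result of [2] from a general theory of semimartingales near non-expansive flows, again applied to the logarithm.

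We divide $N_n$ by a deterministic curve and follow the squared distance from this ratio to the interval $[1-\varepsilon,1+\varepsilon]$. This choice shortens the argument in three ways.

- The generator is bounded using only the first two moments of the jumps, and both are controlled by exact binomial identities. Large mergers need no separate treatment, so there is no coupling.
- The test function vanishes near $1$. The curve can therefore be the power of $t$ that appears in (2), rather than the exact solution of a differential equation.
- The resulting estimate is uniform in time and in $n$. It gives almost sure convergence at once, and the finiteness of $N(t)$ is a consequence rather than an input.

Several of the underlying ideas come from earlier work. The martingale comparison of $N$ with a curve, and the observation that the drift pushes $N$ back towards that curve, are due to [2]. Bansaye [1] estimates a squared distance up to the exit time from a tube around the curve, uniformly in the starting point; see [5] for the general background. Limic and Talarczyk [8] study the ratio of $N$ to its speed, taking the theorem of [2] as known, in order to find its fluctuations. Our contribution is the choice of test function, and the observation that one generator inequality for the finite chain is then enough.

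### 1.2. Other $\Lambda$-coalescents

Our main estimate holds for every $\Lambda$. For $q\ge0$, define

$$
\psi(q)=\int_{[0,1]}\frac{e^{-qx}-1+qx}{x^2}\,\Lambda(dx),
$$

where the integrand is $q^2/2$ at $x=0$.

**Theorem 1.2.** *Let $\Lambda$ be a nonzero finite measure on $[0,1]$ with $\int_1^\infty dq/\psi(q)<\infty$, and define $v(t)$ by $\int_{v(t)}^\infty dq/\psi(q)=t$. For all $T>0$ and $0<\eta\le1/2$,*

$$
P\left(\sup_{0<t\le T}\left|\frac{N(t)}{v(t)}-1\right|>\eta\right)\le\frac{12mT}{\eta^2}. \tag{3}
$$

*In particular, $N(t)/v(t)\to1$ almost surely as $t\downarrow0$.*

The last assertion is Theorem 1 of [2]. Related bounds, with unspecified constants, appear in [1, 2, 8]. We include Theorem 1.2 to show that the simplification does not come from the special form of $\Lambda$. It is not used in the proof of Theorem 1.1.

The paper is arranged as follows. Section 2 computes the moments of the jumps of $N_n$. Section 3 contains the main estimate, and Section 4 deduces the two theorems.

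## 2. Rates of the block-counting process

The process $N_n$ is a Markov chain on $\{1,\dots,n\}$ started from $n$. For $2\le k\le b$, it jumps from $b$ to $b-k+1$ at rate $q_{b,k}=\binom bk\lambda_{b,k}$. As in [11], let

$$
\gamma_b=\sum_{k=2}^b(k-1)q_{b,k}
$$

be the mean rate at which blocks are lost, with $\gamma_1=0$. The two lemmas of this section are standard (see [4, 8, 11]), and we prove them for completeness.

**Lemma 2.1.** *For every finite measure $\Lambda$ and every $b\ge1$,*

$$
\gamma_b=\int_{[0,1]}\frac{bx-1+(1-x)^b}{x^2}\,\Lambda(dx)
\qquad\text{and}\qquad
\sum_{k=2}^b(k-1)^2q_{b,k}\le mb^2, \tag{4}
$$

*where the integrand is $\binom b2$ at $x=0$.*

**Proof.** If $\xi$ is Binomial$(b,x)$, then

$$
E[\max\{\xi-1,0\}]=bx-1+(1-x)^b,\qquad E[\max\{\xi-1,0\}^2]\le E[\xi(\xi-1)]\le b^2x^2.
$$

Divide by $x^2$, extend to $x=0$ by continuity, and integrate against $\Lambda$. $\square$

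**Lemma 2.2.** *Under the hypotheses of Theorem 1.1,*

$$
\lim_{b\to\infty}\frac{\gamma_b}{b^\alpha}=c,\qquad\text{where } c=\frac{A\Gamma(2-\alpha)}{\alpha(\alpha-1)}.
$$

**Proof.** Let $g(x)=x^{\alpha-1}f(x)$, and choose $\delta\in(0,1)$ such that $g\le2A$ on $(0,\delta]$. The interval $(\delta,1]$ contributes between $0$ and $mb/\delta=o(b^\alpha)$ to the integral in (4). After the substitution $x=y/b$, the contribution of $(0,\delta]$ is

$$
b^\alpha\int_0^{b\delta}\big(y-1+(1-y/b)^b\big)\,y^{-1-\alpha}g(y/b)\,dy.
$$

The integrand is nonnegative, converges to $A(y-1+e^{-y})y^{-1-\alpha}$, and is at most twice this limit. Two integrations by parts give

$$
\int_0^\infty(y-1+e^{-y})y^{-1-\alpha}\,dy=\frac1{\alpha(\alpha-1)}\int_0^\infty e^{-y}y^{1-\alpha}\,dy=\frac{\Gamma(2-\alpha)}{\alpha(\alpha-1)},
$$

and dominated convergence completes the proof. $\square$

## 3. Comparison with a deterministic curve

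In this section $\Lambda$ is any finite measure on $[0,1]$. We will use Dynkin's formula for a finite Markov chain (see Chapter 4 of [6]), in the following form. Suppose $F(t,b)$ is continuously differentiable in $t\in[0,T]$ for each $b\le n$, and let

$$
G(t,b)=\frac{\partial F}{\partial t}(t,b)+\sum_{k=2}^bq_{b,k}\big(F(t,b-k+1)-F(t,b)\big).
$$

Then $F(t,N_n(t))-\int_0^tG(u,N_n(u))\,du$ is a bounded martingale on $[0,T]$. Optional stopping therefore gives, for each stopping time $\sigma\le T$,

$$
E[F(\sigma,N_n(\sigma))]=F(0,n)+E\left[\int_0^\sigma G(u,N_n(u))\,du\right]. \tag{5}
$$

The next proposition says that $N$ follows a curve if, up to a bounded error, its mean relative rate of decrease is larger than that of the curve just above it and smaller just below it.

**Proposition 3.1.** *Let $v:(0,\infty)\to(0,\infty)$ be continuously differentiable and strictly decreasing, with $v(0+)=\infty$, and put $r=-v'/v$. Let $0<\varepsilon\le1/4$ and $T_0>0$. Suppose that for all $s\in(0,T_0]$ and all integers $b\ge1$,*

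$$
\begin{aligned}
\gamma_b/b&\ge r(s)-m&&\text{if }\ 1+\varepsilon<b/v(s)<1+2\varepsilon,\\
\gamma_b/b&\le r(s)+m&&\text{if }\ 1-2\varepsilon<b/v(s)<1-\varepsilon.
\end{aligned} \tag{6}
$$

*Then for $0<T<T_0$,*

$$
P\left(\sup_{0<t\le T}\left|\frac{N(t)}{v(t)}-1\right|>2\varepsilon\right)\le\frac{3mT}{\varepsilon^2}. \tag{7}
$$

The supremum is measurable. Indeed, $N$ is monotone and $v$ is continuous, so it suffices to consider rational $t$ and $t=T$.

**Proof.** For large $n$, define $t_n$ by $v(t_n)=n$. Since $t_n\to0$, we may take $n$ so large that $t_n+T\le T_0$. For $0\le t\le T$, let

$$
Y_n(t)=\frac{N_n(t)}{v(t_n+t)},
$$

so that $Y_n(0)=1$. Define

$$
\varphi(y)=\max\{|y-1|-\varepsilon,\,0\}^2.
$$

The derivative of $\varphi$ is Lipschitz with constant $2$. Hence, for all real $y$ and $z$,

$$
\varphi(y-z)-\varphi(y)\le-z\varphi'(y)+z^2. \tag{8}
$$

We apply (5) to $F(t,b)=\varphi(b/v(t_n+t))$. Write $s=t_n+t$ and $y=b/v(s)$. Then $\partial F/\partial t=y\varphi'(y)r(s)$, and a merger of $k$ blocks lowers $y$ by $z=(k-1)y/b$. By (8) and the inequality in (4),

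$$
G(t,b)\le y\varphi'(y)\left(r(s)-\frac{\gamma_b}{b}\right)+my^2. \tag{9}
$$

Suppose that $|y-1|<2\varepsilon$. Then $y\le3/2$ and $|\varphi'(y)|\le2\varepsilon\le1/2$. Moreover, $\varphi'(y)$ is zero for $|y-1|\le\varepsilon$, and otherwise has the sign of $y-1$. So (6) gives $\varphi'(y)(r(s)-\gamma_b/b)\le m/2$, and (9) yields

$$
G(t,b)\le\tfrac34m+\tfrac94m=3m. \tag{10}
$$

Let $\tau_n$ be the first time $t\in[0,T]$ at which $|Y_n(t)-1|\ge2\varepsilon$, with $\tau_n=\infty$ if there is none. The bound (10) applies along the path before time $\tau_n\wedge T$. On $\{\tau_n\le T\}$, right-continuity gives $\varphi(Y_n(\tau_n))\ge\varepsilon^2$. Since $\varphi\ge0$ and $F(0,n)=\varphi(1)=0$, equation (5) shows that

$$
\varepsilon^2P(\tau_n\le T)\le E[\varphi(Y_n(\tau_n\wedge T))]\le3mT. \tag{11}
$$

Finally, $Y_n(t)\to N(t)/v(t)$ in $[0,\infty]$ for every $t\in(0,T]$. On the event in (7), we therefore have $\tau_n\le T$ for all sufficiently large $n$. Fatou's lemma and (11) give (7). $\square$

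## 4. Number of blocks

Both theorems follow by checking (6) for a suitable curve.

**Proof of Theorem 1.1.** With $c$ as in Lemma 2.2, let

$$
v(t)=\big((\alpha-1)ct\big)^{-1/(\alpha-1)}=\left(\frac{\alpha}{A\Gamma(2-\alpha)\,t}\right)^{1/(\alpha-1)}.
$$

Then $r(s)=1/[(\alpha-1)s]=cv(s)^{\alpha-1}$, so

$$
\frac{\gamma_b/b}{r(s)}=\frac{\gamma_b}{cb^\alpha}\left(\frac b{v(s)}\right)^{\alpha-1}. \tag{12}
$$

Fix $0<\varepsilon\le1/4$. By Lemma 2.2, there is a $B>0$ such that

$$
(1+\varepsilon)^{1-\alpha}\le\frac{\gamma_b}{cb^\alpha}\le(1-\varepsilon)^{1-\alpha}\qquad\text{for all }b\ge B.
$$

Choose $T_0$ with $v(T_0)=2B$. In both cases of (6) we have $b>v(s)/2\ge B$. The ratio (12) is therefore at least $1$ in the first case and at most $1$ in the second, so (6) holds. By Proposition 3.1,

$$
P\left(\limsup_{t\downarrow0}\left|\frac{N(t)}{v(t)}-1\right|>2\varepsilon\right)\le\frac{3mT}{\varepsilon^2}\qquad\text{for all }T\in(0,T_0).
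$$

This probability is thus zero. Letting $\varepsilon\downarrow0$ along a sequence gives $N(t)/v(t)\to1$ almost surely, which is (2). $\square$

**Proof of Theorem 1.2.** The function $\psi$ is continuous and satisfies $0<\psi(q)\le mq^2/2$ for $q>0$. Hence $v$ is a continuously differentiable decreasing bijection of $(0,\infty)$ onto itself, and $r(s)=\psi(v(s))/v(s)$. Since $\psi$ is convex and $\psi(0)=0$, the function $\psi(q)/q$ is nondecreasing. For $x\in[0,1]$ and integers $b\ge1$,

$$
0\le e^{-bx}-(1-x)^b\le b(e^{-x}-1+x)\le bx^2/2,
$$

so (4) gives $0\le\psi(b)/b-\gamma_b/b\le m/2$. It follows that $\gamma_b/b\ge r(s)-m/2$ when $b\ge v(s)$, and $\gamma_b/b\le r(s)$ when $b\le v(s)$.

Thus (6) holds for every $\varepsilon$ and $T_0$, and (3) is (7) with $\varepsilon=\eta/2$. Almost sure convergence follows as above, by letting $T\downarrow0$ and then $\eta\downarrow0$. $\square$

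For further background on these processes, see the survey [7].
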